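\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Exact Newton Constants and Galactic Halos\\ in Unified Brane Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear perturbations of the hot flat brane of unified brane
gravity in closed form, to all orders in the radiation density and with all
Kaluza-Klein modes included. The ratio of the cosmological to the radial Newton
constant is exactly $(1+3\theta)/(1-\theta)$, where $\theta$ is a dimensionless
radiation density. For isotropic stress, growing modes are absent if $\theta<1$
and present if $\theta>1$. This confirms the inequality of Gurwich and Davidson,
but removes the enhancement on which their cosmological dark matter relied. We
then decide their galactic conjecture by solving the spherical weak-field
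problem on an expanding brane, with the brane bending kept nonlinear. Isotropic
embedding stress gives no flat rotation curves. With anisotropic stress, every
rotation curve is supported by exactly one embedding halo. If the AdS and
crossover lengths are of Hubble size, this halo lenses like cold dark matter up
to corrections of order $Hr/v$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Brane worlds offer several ways to produce dark matter out of geometry. In
unified brane gravity (UBG) \cite{UBG}, Dirac's variation \cite{Dirac} relaxes
the junction conditions of the Randall-Sundrum (RS), Dvali-Gabadadze-Porrati
(DGP) and Collins-Holdom (CH) models \cite{brane}, and a conserved embedding
tensor appears next to the ordinary matter. Gurwich and Davidson \cite{GD1,GD2}
noticed that a flat brane can then be hot. They argued that its radial Newton
constant lies below the cosmological one, possibly by a large factor, and
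conjectured that the passage between the two produces flat rotation curves at
$r\sim(r_s/H^2)^{1/3}$. Here $r_s$ is the Schwarzschild radius of the galaxy and
$H$ the Hubble rate. They obtained no Green function, and did not solve the
problem on an expanding brane. To our knowledge both questions have remained
open.

Geometric halos have been studied in neighbouring theories. Those built from the
bulk Weyl tensor can fit rotation curves \cite{Weyl,PBK}, but in the RS model
they were found to give only 75--80\% of the dark matter light deflection
\cite{PBK}. In ten-dimensional embedding gravity, whose bulk is not dynamical,
isothermal halos exist when the extrinsic curvature stays near its background
value \cite{ZP}. The halos found below belong to the opposite regime, in which
the galaxy dominates the bending of the brane.

We first obtain the exact Green function of the hot brane and its stability
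threshold. From it we derive the potential at all distances and the two Newton
constants, correcting the values of \cite{GD1,GD2}. We then give the general
spherical weak-field solution on an expanding brane. Three ingredients are
borrowed: the treatment of the bulk modes \cite{GT,IG}, the cosmological first
integral \cite{UBG}, and the nonlinear weak-field expansion developed for the
DGP model \cite{KS}.

\section{General Perturbations and the Exact Green Function}

The background is a flat brane at $y=0$ in the $Z_2$-symmetric AdS bulk
\begin{equation}
 ds_5^2=dy^2+e^{-2b|y|}\eta_{\mu\nu}dx^\mu dx^\nu .
\end{equation}
We use the signature $(-+++)$ and $K_{\mu\nu}=\frac12\partial_yg_{\mu\nu}$ at
$y=0^+$. With signs chosen so that positive energy attracts, the UBG equations
\cite{UBG} are the bulk Einstein equations together with
\begin{gather}
 \frac{R_{\mu\nu}-\frac12g_{\mu\nu}R}{8\pi G_4}
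 -\frac{K_{\mu\nu}-g_{\mu\nu}K}{4\pi G_5}+\sigma g_{\mu\nu}
 =T_{\mu\nu}+\lambda_{\mu\nu},\label{field}\\
 \lambda^{\mu\nu}{}_{;\nu}=0,\qquad \lambda^{\mu\nu}K_{\mu\nu}=0,\label{con}
\end{gather}
where $\sigma=3b/4\pi G_5$. Eq.~(\ref{con}) puts five conditions on ten
components. The theory therefore leaves the anisotropic stress of
$\lambda_{\mu\nu}$ undetermined, and we will say each time whether it is
assumed to vanish.

The hot brane has $K_{\mu\nu}=-b\eta_{\mu\nu}$ and
$T^{rad}_{\mu\nu}=-\lambda^0_{\mu\nu}=\rho\,{\rm diag}(1,\frac13,\frac13,\frac13)$,
with $\rho>0$. Define $G_{RS}=bG_5$ and
\begin{equation}
 \frac1{G_{CH}}=\frac1{G_4}+\frac1{G_{RS}},\qquad
 f=\frac{G_{CH}}{G_{RS}}\in(0,1],\qquad
 \theta=\frac{4\pi G_{CH}\rho}{3b^2}.
\end{equation}
Add a weak conserved source $\tau_{\mu\nu}$, and write
\begin{equation}
 s_{\mu\nu}=\lambda_{\mu\nu}+T^{rad}_{\mu\nu},\qquad
 S_{\mu\nu}=\tau_{\mu\nu}+s_{\mu\nu}.
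\end{equation}
These tensors are of first order, so they are conserved in the flat metric.
Their traces are denoted by $\tau$, $s$ and $S$. We consider modes
$e^{i{\bf k}\cdot{\bf x}-i\omega t}$ with $k\ne0$, and either
${\rm Im}\,\omega>0$ (retarded response) or $\omega=0$. We set
$q^2=k^2-\omega^2$ with ${\rm Re}\,q>0$.

Up to gauge, a perturbation consists of a transverse traceless bulk field,
$\eta_{\mu\nu}\to\eta_{\mu\nu}+\hat h_{\mu\nu}$, and a displacement $y=\zeta(x)$
of the brane \cite{GT}. The solution that decays in the bulk is
$\hat h_{\mu\nu}\propto e^{2by}{\rm K}_2(qe^{by}/b)$, with ${\rm K}_n$ the
modified Bessel function. The induced metric and the extrinsic curvature then
change by
\begin{equation}
 h_{\mu\nu}=\hat h_{\mu\nu}-2b\zeta\eta_{\mu\nu},\qquad
 \delta K^\mu_{\ \nu}=-\frac{q^2}{4b}(1-Q)\hat h^\mu_{\ \nu}
 -\partial^\mu\partial_\nu\zeta,\label{dK}
\end{equation}
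where $Q={\rm K}_0(q/b)/{\rm K}_2(q/b)$. Eq.~(\ref{field}) becomes
\begin{equation}
 \tfrac12(1-fQ)q^2\hat h_{\mu\nu}
 +2b(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\zeta=8\pi G_{CH}S_{\mu\nu}.
\end{equation}
Its trace and its $00$ component give
\begin{equation}
 \zeta=\frac{4\pi G_{CH}}{3b}\frac{S}{q^2},\qquad
 q^2\hat h_{00}=\frac{16\pi G_{CH}}{1-fQ}
 \left(S_{00}+\frac{k^2}{3q^2}S\right).\label{zh}
\end{equation}
Using ${\rm K}_2(u)={\rm K}_0(u)+2{\rm K}_1(u)/u$, introduce
\begin{equation}
 V(q^2;f)=\frac{Q}{q^2(1-fQ)}
 =\left[(1-f)q^2+2bq\,\frac{{\rm K}_1(q/b)}{{\rm K}_0(q/b)}\right]^{-1},
 \label{V}
\end{equation}
and $W=(1-f)V(q^2;f)$. Dropping a pure gauge term, the metric is
\begin{equation}
 \frac{h_{\mu\nu}}{16\pi G_{CH}}=
 \frac{S_{\mu\nu}-\frac12\eta_{\mu\nu}S}{q^2}
 +fV(q^2;f)\left(S_{\mu\nu}-\tfrac13\eta_{\mu\nu}S\right).\label{h}
\end{equation}
This is the CH propagator \cite{IG}, acting on a source which still contains the
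unknown $s_{\mu\nu}$.

To find $s_{\mu\nu}$ we use the constraint. Radiation is traceless, so
$\lambda^\mu_{\ \mu}=s$, and $\lambda^{\mu\nu}K_{\mu\nu}=0$ reads
\begin{equation}
 bs=\lambda_0^{\mu\nu}\delta K_{\mu\nu}
 =\frac{\rho}{3b}(1-Q)q^2\hat h_{00}
 -\rho\left(\omega^2+\tfrac13k^2\right)\zeta .
\end{equation}
Substituting eq.~(\ref{zh}) and $(1-Q)/(1-fQ)=1-q^2W$, we obtain
\begin{equation}
 s=4\theta(1-q^2W)S_{00}+(1-E)S,\qquad
 E=1-\theta+\tfrac43\theta k^2W.\label{master}
\end{equation}
Now write $s_{ij}=p\,\delta_{ij}+\pi_{ij}$ with $\pi_{ij}$ traceless, and let
$\Pi=k^ik^j\pi_{ij}/k^2$. Conservation gives
\begin{equation}
 p=\frac{\omega^2}{k^2}s_{00}-\Pi,\qquad \omega s_{0i}=-k^js_{ij},\label{cons}
\end{equation}
so that $s=(3\omega^2/k^2-1)s_{00}-3\Pi$. Eq.~(\ref{master}) is now an algebraic
equation for $s_{00}$, with the solution
\begin{gather}
 s_{00}=\frac{4\theta(1-q^2W)\tau_{00}+(1-E)\tau+3E\,\Pi}{D},\label{green}\\
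 D=3(1-\theta)\frac{\omega^2}{k^2}-(1+3\theta)+\frac83\theta k^2W.\label{D}
\end{gather}
\emph{Eqs.~(\ref{h}) and (\ref{cons})--(\ref{D}) give the response to an
arbitrary source, to all orders in $\rho$.} The five functions $\pi_{ij}$ are
free, and the isotropic choice $\pi_{ij}=0$ defines the Green function. With this
choice $s_{\mu\nu}$ has no helicity-2 part. The graviton is then massless and
couples with strength $G_{CH}$, however hot the brane is.

Stability depends on one property of $V$. For $z=q^2$ off the negative real
axis, $\psi(u)={\rm K}_0(qu)$ obeys $(u\psi')'=zu\psi$. Multiplying by $\psi^*$
and integrating from $1/b$ to infinity,
\begin{equation}
 \frac qb\,{\rm K}_1(q/b)\,{\rm K}_0(q/b)^*
 =\int_{1/b}^\infty\left(|\psi'|^2+z|\psi|^2\right)u\,du .
\end{equation}
The right-hand side cannot vanish, so ${\rm K}_0(q/b)\neq0$. Dividing by
$|{\rm K}_0|^2$ shows that $1/V=c_1+c_2z$, with real ($z$-dependent)
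coefficients $c_1>0$ and $c_2>1-f$. Hence $V$ is analytic off the negative axis,
and
\begin{equation}
 {\rm Im}\,z\ {\rm Im}\,W\le0,\qquad 0\le zW<1\quad{\rm for}\ z>0.\label{herg}
\end{equation}

Let $\pi_{ij}=0$. Since $V$ has no poles, a growing mode must be a zero of $D$
with ${\rm Im}\,\omega>0$. Such an $\omega$ has either non-real $z$ or real
$z>k^2$. Suppose first that $\theta<1$. For non-real $z$, the imaginary parts of
the first and last terms of eq.~(\ref{D}) cannot cancel, by eq.~(\ref{herg}),
and the first is nonzero. For $z>k^2$ we have $\omega^2<0$ and $k^2W<1$, so
$D<-1-\theta/3$. In both cases $D\ne0$.

Suppose next that $\theta>1$. Then $D$ is negative at $z=k^2$ and tends to
$+\infty$ with $z$. It therefore has a zero in between, at which
$-\omega^2>k^2(3+\theta)/[9(\theta-1)]$. Thus \emph{the isotropic hot brane has
no growing mode if $\theta<1$, and is unstable at every wavelength if
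$\theta>1$}. We take $0<\theta<1$ in the next section.

\section{Static Radial Source and the Two Newton Constants}

Place a mass $M$ at the origin, and write $h_{00}=-2\Phi$,
$h_{ij}=-2\Psi\delta_{ij}$. For $\omega=0$ and $\pi_{ij}=0$,
eqs.~(\ref{cons}) and (\ref{green}) give $s_{ij}=0$ and $S_{00}=-M/D$, where
\begin{equation}
 -D=(1+3\theta)\frac{1-f_*Q}{1-fQ},\qquad
 f_*=f+\frac{8\theta(1-f)}{3(1+3\theta)}\in[f,1].
\end{equation}
Eq.~(\ref{h}) then yields
\begin{equation}
 \Phi,\Psi=-\frac{4\pi G^r_NM}{k^2}\,\frac{1\pm fQ/3}{1-f_*Q}
 =-4\pi G_N^rM\left[\frac1{k^2}+\left(f_*\pm\frac f3\right)V(k^2;f_*)\right],
 \label{Phik}
\end{equation}
with the upper sign for $\Phi$, and with the radial Newton constant
\begin{equation}
 G_N^r=\frac{G_{CH}}{1+3\theta}.\label{Gr}
\end{equation}

The function $V$ vanishes at infinity and is only logarithmic at the origin, so
it is determined by its discontinuity. At $q=-ibu$ we have
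${\rm K}_1/{\rm K}_0=i{\rm H}_1(u)/{\rm H}_0(u)$, where ${\rm H}_n$ are Hankel
functions of the first kind. The Wronskian
${\rm Im}({\rm H}_0{\rm H}_1^*)=2/\pi u$ then gives
\begin{equation}
 V(k^2;f_*)=\int_0^\infty\frac{\mu(u)\,du}{k^2+b^2u^2},\qquad
 \mu(u)=\frac{8}{\pi^2u\,|2{\rm H}_1-(1-f_*)u{\rm H}_0|^2}.
\end{equation}
The linear potentials at all distances are therefore
\begin{equation}
 \Phi,\Psi=-\frac{G_N^rM}{r}\left[1+\left(f_*\pm\frac f3\right)
 \int_0^\infty\mu(u)e^{-bru}du\right].\label{Phir}
\end{equation}
For $br\gg1$ the integral approaches $1/(2b^2r^2)$. At $f=1$ this reproduces the
RS correction $2/(3b^2r^2)$ to $\Phi$ \cite{GT}. Since $\mu>0$ and
$(1+bru)e^{-bru}$ decreases with $r$, the apparent mass $r^2\Phi'$ decreases
outwards.

The value (\ref{Gr}) does not rest on isotropy. For a static field and $k\ll b$
the terms containing $W$ or $V$ are negligible. Then
$8\pi G_{CH}S_{00}=2\nabla^2\Psi$ and
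$8\pi G_{CH}S=2\nabla^2\Phi-4\nabla^2\Psi$, and eq.~(\ref{master}) becomes, for
any $\pi_{ij}$,
\begin{equation}
 2(1+\theta)\Psi-(1-\theta)\Phi=-\frac{G_{CH}M}{r}.\label{sum}
\end{equation}
Hence \emph{every solution with the Schwarzschild asymptotics $\Psi=\Phi$ has
the Newton constant (\ref{Gr})}. This covers every integrable static
$s_{\mu\nu}$, because $k^js_{ij}=0$ and continuity force $s_{ij}$ to vanish at
$k=0$.

We turn to a spatially flat expanding brane with scale factor $a$. Its extrinsic
curvature is \cite{UBG}
\begin{equation}
 K^i_{\ j}=-\xi\delta^i_j,\quad K^t_{\ t}=-\chi,\qquad
 \xi=\sqrt{b^2+H^2},\quad \chi=\xi+\frac{\dot H}{\xi}.
\end{equation}
The constraint gives $\bar p_\lambda=\chi\bar\rho_\lambda/3\xi$, and conservation
then makes $a^4\xi\bar\rho_\lambda$ constant. The solution which continues the
hot brane is $\bar\rho_\lambda=-\rho b/\xi$, with $\rho\propto a^{-4}$. With
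additional matter of density $\rho_m$, eq.~(\ref{field}) gives exactly
\begin{equation}
 \frac{3H^2}{8\pi G_4}+\frac{3(\xi-b)}{4\pi G_5}
 =\rho_m+\rho\left(1-\frac b\xi\right).\label{FRW}
\end{equation}
For $H\ll b$ this is $3H^2=8\pi G^c_N\rho_m$, where
\begin{equation}
 G_N^c=\frac{G_{CH}}{1-\theta},\qquad
 \frac{G_N^c}{G_N^r}=\frac{1+3\theta}{1-\theta}.\label{ratio}
\end{equation}
Thus \emph{$G_N^r<G_{CH}<G_N^c$ throughout the stable range}, and stability is
lost exactly where $G_N^c$ diverges. Unequal local and cosmological constants
also occur in other theories with a preferred frame \cite{CL}.

In our notation, the values given in \cite{GD1,GD2} are
$G_N^r=G_{CH}/(1+\theta/f)$ and $G_N^c=G_{CH}/(1+\theta)$. The second differs
from eq.~(\ref{ratio}) by a sign. Our sign agrees with eq.~(37) of \cite{GD2},
in which $\Lambda_5=-6b^2$. The first is claimed for a solution with
$\Psi=\Phi$, and so conflicts with eq.~(\ref{sum}). It was obtained away from
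the source, where the $1/G_4$ term annihilates $1/r$, after cancelling a factor
(called $\alpha$ there) which is zero for the massless mode. The factor $1/f$
can also be excluded directly. At long distances eq.~(\ref{dK}) says that
\begin{equation}
 K_{\mu\nu}=-bg_{\mu\nu}
 -\frac1{2b}\left(R_{\mu\nu}-\tfrac16g_{\mu\nu}R\right),
\end{equation}
so eqs.~(\ref{field}) and (\ref{con}) contain $G_4$ and $G_5$ only through
$G_{CH}$.

The proposed cosmological dark matter relied on $1/f$ being very large, and it
does not survive. We have $\theta=(\rho/\rho_{cr})H^2/2b^2$, with
$\rho_{cr}=3H^2/8\pi G_{CH}$ and $\rho/\rho_{cr}\sim10^{-4}$ today. Nor does it
help to drop the condition $H\ll b$. By eq.~(\ref{FRW}), \emph{the artifact
density $\rho(1-b/\xi)$ is always less than the radiation density}.

The Green function also shows how the two constants are connected. Take a static
extended source, $\pi_{ij}=0$, and wavelengths much longer than $1/b$. Dropping
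$W$ in eq.~(\ref{green}), we find
\begin{equation}
 \left(\partial_t^2-c_s^2\nabla^2\right)
 \left(S_{00}-\frac{\tau_{00}}{1+3\theta}\right)=0,\qquad
 c_s^2=\frac{G_N^c}{3G_N^r}.
\end{equation}
If $S_{00}$ starts at rest from its cosmological value $\tau_{00}/(1-\theta)$,
the excess leaves on a sound shell at $r=c_st$. The force is $G_N^rM/r^2$ inside
the shell and $G_N^cM/r^2$ outside it. This transition lies at the sound horizon
and does not depend on $M$.

\section{Expanding Brane and Galactic Dark Matter}

A radius proportional to $M^{1/3}$ can only come from nonlinear terms, which we
now include. We allow any spatially flat background in the AdS bulk, with
$\bar\rho_\lambda$ of either sign. We assume that $\dot H<0$, that
$\ddot a/a>-b^2$, and that the tension plus all real energy on the brane is
non-negative. The first two conditions hold in an accelerating universe like
ours, and give $0<\chi<\xi$. Define the rates
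\begin{equation}
\begin{gathered}
 \nu=\frac{2G_4}{G_5},\qquad \ell=\frac{8\pi G_4\bar\rho_\lambda}{3\xi},\\
 A=\nu+\ell,\qquad C=2\nu+2\xi+\chi,\qquad B=2C-A,
\end{gathered}
\end{equation}
where $1/\nu$ is the DGP crossover length. By the third condition, the $tt$
component of eq.~(\ref{field}) gives $3\xi\ell\le3H^2+3\nu\xi$. Hence
$\ell\le\nu+\xi$, and
\begin{equation}
 A<C<B,\qquad |A|<B.\label{ineq}
\end{equation}

Write $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d{\bf x}^2$ and $r=a|{\bf x}|$. Let
$M(r)$ be the excess baryonic mass within $r$, and let $v^2=r\Phi'$. (Circular
orbits also feel the usual term $-r^2\ddot a/a$, which we leave aside.) We expand
in $\epsilon\sim v$ at fixed $r$, as in \cite{KS}. The quantities $rb$, $rH$,
$r\nu$, $r\partial_t$ and $\zeta/r$ count as $O(\epsilon)$. The potentials, and
$G_4r^2$ times any density or embedding stress, count as $O(\epsilon^2)$. All
equations below hold at leading order in $\epsilon$. In practice this requires
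\begin{equation}
 Br\ll1,\qquad v^2/r\ll\chi,\label{valid}
\end{equation}
but it puts no further restriction on the ratio of the local to the cosmic
curvature.

The displacement $\zeta$ changes $K_{ij}$ by $-\partial_i\partial_j\zeta$, which
is $O(\epsilon)$. Time derivatives and the bulk metric perturbation contribute
to $K_{\mu\nu}$ only at higher order. With $w=\zeta'/r$, the eigenvalues of
$-K^\mu_{\ \nu}$ are therefore $\chi$, $\xi+\zeta''$, $\xi+w$ and $\xi+w$.

Let $\lambda_{\mu\nu}$ have density $\rho_\lambda$, radial stress $p_r$ and
tangential stress $p_\perp$. Weight and inertia enter its momentum equation only
at $O(\epsilon^4)$, so eq.~(\ref{con}) reduces to
\begin{gather}
 p_\perp=p_r+\tfrac12rp_r',\label{pt}\\
 \chi\rho_\lambda=(\xi+\zeta'')p_r+2(\xi+w)p_\perp
 =\frac1{r^2}\left[r^3(\xi+w)p_r\right]'.\label{rhol}
\end{gather}
The density is a total derivative, whatever the anisotropy. This is what makes
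the problem solvable. Put
\begin{equation}
 \Omega=\frac vr,\qquad \Omega_b^2=\frac{G_4M(r)}{r^3},\qquad
 \gamma=\frac{\Psi'}{\Phi'},\qquad P=8\pi G_4(p_r-\bar p_\lambda).
\end{equation}

The $tt$ component of eq.~(\ref{field}) is
$2\nabla^2\Psi=8\pi G_4(\delta\rho_m+\delta\rho_\lambda)-\nu\nabla^2\zeta$.
Integrating it from a regular centre with the help of eq.~(\ref{rhol}), we get
\begin{equation}
 2\gamma\Omega^2=2\Omega_b^2+(\ell-\nu)w+P(\xi+w)/\chi.\label{tt}
\end{equation}
The $rr$ component is
\begin{equation}
 2(1-\gamma)\Omega^2=P+2\nu w.\label{rr}
\end{equation}
The angular components follow from eqs.~(\ref{pt}) and (\ref{rr}). The $tr$
component only fixes an $O(\epsilon^3)$ energy flux, which does not feed back.

The bulk contributes the Gauss equation $R=K^2-K_{\mu\nu}K^{\mu\nu}-12b^2$, whose
perturbation is
\begin{equation}
 4\nabla^2\Psi-2\nabla^2\Phi=2(2\xi+\chi)\nabla^2\zeta
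 +(\nabla^2\zeta)^2-(\partial_i\partial_j\zeta)^2 .
\end{equation}
It integrates to
\begin{equation}
 (2\gamma-1)\Omega^2=(2\xi+\chi)w+w^2.\label{gauss}
\end{equation}
There is no further condition from the bulk at this order. Indeed, the Gauss
equation states that
$h_{\mu\nu}-2\zeta\bar K_{\mu\nu}-\partial_\mu\zeta\partial_\nu\zeta$ has
vanishing linearized Ricci scalar. This field can then be made transverse and
traceless, and each of its Fourier modes continues into the bulk as $e^{-ky}$.

Adding eq.~(\ref{rr}) to eqs.~(\ref{gauss}) and (\ref{tt}) in turn, we reduce the
whole problem to two algebraic equations,
\begin{align}
 \Omega^2&=P+Cw+w^2,\label{one}\\
 2(\Omega^2-\Omega_b^2)&=Aw+P(\xi+\chi+w)/\chi.\label{two}
\end{align}

Consider isotropic stress first. By eq.~(\ref{pt}) $p_r$ is constant, and
matching to the background gives $P=0$. Then $2w^2+Bw=2\Omega_b^2$, and the root
which vanishes far away gives
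\begin{equation}
 v^2=\frac{G_4M(r)}{r}\left(1+\frac{2\kappa}{1+n}\right),\qquad
 \kappa=\frac AB,\qquad n=\sqrt{1+\frac{16G_4M(r)}{B^2r^3}}.\label{iso}
\end{equation}
There are two checks. For $b=\ell=0$ this is the normal-branch DGP result
\cite{KS}. For the flat hot brane, $\xi=\chi=b$, it gives
$G_4(1+\kappa)=G_4(3+f)/(3+\theta)$, which is the $k\gg b$ limit of
eq.~(\ref{Phik}).

The effective Newton constant passes from $G_4$ to $G_4(1+\kappa)$ at the
Vainshtein radius $(16G_4M/B^2)^{1/3}$. For $B\sim H$ this is the scale
anticipated in \cite{GD1,GD2}. However, $|\kappa|<1$ by eq.~(\ref{ineq}), so the
force is enhanced by less than a factor of $2$. For $\ell\le0$, the sign of the
hot brane, $2A<C$ and the factor is less than $4/3$. Outside the baryons, where
$M$ is constant, eq.~(\ref{iso}) gives
\begin{equation}
 \frac{d\ln v^2}{d\ln r}=-1+\frac{3\kappa(n-1)}{n(n+1+2\kappa)}
 <-1+\frac{3(n-1)}{n(n+3)}\le-\frac23 .
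\end{equation}
The first inequality uses $|\kappa|<1$, and the second is $(n-3)^2\ge0$. Hence
\emph{with isotropic embedding stress the outer rotation curve falls faster than
$r^{-1/3}$, on every such background}. The transition does not produce flat
curves.

Now allow anisotropy, and prescribe any smooth $M(r)\ge0$ and $\Omega(r)>0$.
Eliminating $P$ between eqs.~(\ref{one}) and (\ref{two}) leaves the cubic
\begin{equation}
 F(w)\equiv(\Omega^2-Cw-w^2)(\xi+\chi+w)+\chi Aw
 -2\chi(\Omega^2-\Omega_b^2)=0.\label{cubic}
\end{equation}
Here $F(0)=(\xi-\chi)\Omega^2+2\chi\Omega_b^2>0$. For $w\ge0$ we have
$F''=-6w-2(C+\xi+\chi)<0$, and $F\to-\infty$ as $w\to\infty$. So there is exactly
one positive root. It is simple, and therefore depends smoothly on $\Omega^2$
and $\Omega_b^2$.

As $\Omega,\Omega_b\to0$ far away, $F(0)\to0$ and
$F'(0)\to\chi A-C(\xi+\chi)<0$. The positive root is thus the only one that tends
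to zero, and $P$ tends to zero with it. Since $F(0)>0$, no continuous solution
can cross to negative $w$. Eqs.~(\ref{one}), (\ref{rr}), (\ref{pt}) and
(\ref{rhol}) then determine $P$, $\Psi'$, $p_\perp$ and $\rho_\lambda$. We
conclude that \emph{every such rotation curve is supported by exactly one
spherical embedding halo that joins the cosmological background}.

The lensing of this halo is no longer adjustable. Let
$\Delta=1-\Omega_b^2/\Omega^2\in[0,1]$ be the dark fraction of the force, and
consider the region $\Omega\gg B$, well inside the transition radius. For
$w-\Omega=O(B)$,
\begin{equation}
 F(w)=-\Omega^2\left[2(w-\Omega)+C+2\chi\Delta\right]+O(B^2\Omega),
\end{equation}
so the root is $w=\Omega-\frac12C-\chi\Delta+O(B^2/\Omega)$.
Eqs.~(\ref{two}) and (\ref{rr}) now give
\begin{equation}
 p_r=\frac{\chi}{4\pi G_4}\left[\Delta\,\frac vr+O(B)\right],\qquad
 \gamma=1-(\nu+\chi\Delta)\frac rv+O\!\left(\frac{B^2r^2}{v^2}\right).
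 \label{halo}
\end{equation}
Where the halo dominates, $\Delta\simeq1$, and eq.~(\ref{pt}) gives at leading
order
\begin{equation}
 \frac{p_\perp}{p_r}=\frac12\left(1+\frac{d\ln v}{d\ln r}\right).
\end{equation}
In this region \emph{the rotation curve is flat if and only if the tangential
stress is half the radial one}. The halo then has
$\rho_\lambda=v^2/4\pi G_4r^2$ and $p_r/\rho_\lambda=\chi r/v\ll1$. Its density
and stresses are positive, and it obeys the dominant energy condition.

Light responds to $\Phi'+\Psi'$, so the lensing force is $(1+\gamma)/2$ times
that of a cold dark matter halo with the same rotation curve. In the linear
regime $br\gg1$, eq.~(\ref{sum}) gives a dominant halo
$\gamma=(1-\theta)/[2(1+\theta)]$. This is at most $1/2$, and at $\theta=0$ it
reproduces the 75\% of \cite{PBK}. By eq.~(\ref{halo}), \emph{nonlinear bending
restores the full cold dark matter lensing force, up to a correction of order
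$Hr/v$ when $b$, $\nu$ and $|\ell|$ do not exceed $H$}. For example, take
$v=100$~km/s, $r=10$~kpc and $\chi\simeq H_0=70$~km/s/Mpc. Then
$H_0r/v\simeq0.007$ and $v^2/r\chi\simeq0.05$. The conditions (\ref{valid}) hold,
and $\gamma$ is within about one percent of unity.

The galactic conjecture is therefore false for isotropic embedding stress, while
anisotropic stress provides halos with both the rotation curves and the lensing
of cold dark matter. The results of this section are leading-order ones, limited
to accelerations small compared with $\chi$. They establish that the halos exist,
but not that they form or are stable. Predicting the value of $v$ for a given
galaxy would require a law for the anisotropic stress, which
eqs.~(\ref{field}) and (\ref{con}) do not contain.

\end{document}
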